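# The dual principal graphs of Wenzl's fusion symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wenzl constructed subfactors that are finite analogues of $O(N)\subset U(N)$ and $Sp(2n)\subset U(2n)$. He computed their indices and principal graphs and left the dual principal graphs open. We determine the dual principal graphs for all ranks and levels. We first identify both families with the degree-zero part of the twisted sector of $SU(2n)_k$. The dual even vertices are then resolved orbits of a group of simple currents. The edges are given by a closed formula involving Ramanujan sums and the restriction rules at rank $n/d$ and level $k/d$.

## 1. Introduction

### 1.1 Previous results

Wenzl [W1] constructed subfactors from inclusions of Hecke algebras into $q$-Brauer algebras at $q=e^{\pi i/\ell}$. There is an orthogonal family ($N>0$, $\ell-N$ even) and a symplectic family ($N<0$ even; "odd" in his Lemma 2.8(b) is a misprint). His main results, Theorems 2.10, 3.4 and 3.8, give existence, the index and the principal graph. He leaves three matters open:

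* the dual principal graph (Remark 1.6);
* the relation to twisted loop groups, where he finds no counterpart for even $N>0$ (§4.4);
* an analogue for $SO(2n)$, which his construction does not appear to give (§4.3).

Related subfactors were studied by Xu [X] and Wassermann [Wa]. The fusion rules of twisted affine representations were established by Deshpande–Mukhopadhyay [DM]; see also Dong–Lin [DL] and the earlier algorithm of [QRS].

Edie-Michell and Gannon [EG] classified the module categories over $SU(N)_k$ for generic $k$. They state as an expectation that Wenzl's construction corresponds to a projective version of the charge conjugation module.

For $N=2$ Wenzl's subfactors are Goodman–de la Harpe–Jones subfactors, whose dual graphs are known [Go]. The module categories for $N=3,4$ are studied in [EP, CE]. I know of no determination of the dual principal graphs in general rank.

### 1.2 Notation

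Fix $n,k\ge1$. Put $\ell=2n+k$, $q=e^{\pi i/\ell}$, $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $\delta=[2n]$.

**Weights.** Let $\mathcal C$ be the fusion category of $SU(2n)$ at level $k$, with vector object $V$. We label its simple objects by affine Dynkin labels:
$$P=P(n,k)=\Big\{\lambda=(\lambda_i)_{i\in\mathbb Z/2n}:\ \lambda_i\in\mathbb Z_{\ge0},\ \sum\lambda_i=k\Big\}.$$
Put $\deg\lambda=\sum i\lambda_i\in\mathbb Z/2n$, and let $\mathcal C_0$ be the degree-zero subcategory. Call $\lambda$ *spherical* if $\lambda_i=0$ for all odd $i$.

Let $J$ be the invertible object that rotates the labels by one step, and let $\Gamma=\langle J^2\rangle\cong\mathbb Z/n$. If $\lambda$ is fixed by the subgroup of $\Gamma$ of order $d$, then it has period $2n/d$ and $d\mid\gcd(n,k)$. We then put
$$\lambda/d=(\lambda_0,\dots,\lambda_{2n/d-1})\in P(n/d,k/d).$$

**Characters.** Let $R_n=\mathbb Z[e_1,\dots,e_n]$ be the character ring of $Sp(2n)$. Here $e_r=e_{2n-r}$ is the character of $\bigwedge^r\mathbb C^{2n}$. Write $\mathrm{sp}_\mu$ for the irreducible characters, and $s_\lambda\in R_n$ for the restriction of the $SU(2n)$-character of $\lambda$.

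Let $\Omega$ be the set of conjugacy classes of $t\in Sp(2n)$ with distinct eigenvalues and $t^\ell=\pm1$. With $\Delta$ the Weyl denominator of $Sp(2n)$, put
$$\int_{n,k}f=\frac1{2\ell^n}\sum_{t\in\Omega}|\Delta(t)|^2f(t).$$
For $d\mid n$ and $\eta=\pm1$, define a ring homomorphism $F_d^\eta:R_n\to R_{n/d}$ by
$$F_d^\eta(e_r)=\begin{cases}\eta^{r/d}e_{r/d}&\text{if }d\mid r,\\0&\text{otherwise.}\end{cases}$$
This formula is compatible with $e_r=e_{2n-r}$.

**The twisted sector.** Let $\mathcal T$ be the $\mathcal C$-bimodule category of level-$k$ representations twisted by the diagram automorphism. For $n=1$ take $\mathcal T=\mathcal C$. Its simple objects $X_\mu$ are indexed by
$$Q=\{\text{partitions }\mu\text{ with at most }n\text{ rows and }\mu_1+\mu_2\le k\}.$$
Put $\sigma=X_\emptyset$. For $p\in\{0,1\}$, let $\mathcal T^p$ be spanned by the $X_\mu$ with $|\mu|\equiv p \pmod 2$.

For nonzero $X\in\mathcal T^p$, let $\mathcal N\subset\mathcal M_X$ be the subfactor generated by the tower
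$$1_X\otimes\operatorname{End}_{\mathcal C}(V^{\otimes m})\subset\operatorname{End}_{\mathcal T}(X\otimes V^{\otimes m}),\qquad m\ge0.\tag{1}$$

### 1.3 New results

**Theorem A.** *At $\ell=2n+k$, Wenzl's towers for $N=-2n$ and (if $k\geq2$) for $N=k$ are both isomorphic to (1) with $X=\sigma$, compatibly with involutions and traces. In particular, his $Sp(2n)$ and $O(k)$ subfactors are isomorphic. The underlying object of their Q-system is the sum of the spherical weights of degree zero.*

So all his subfactors, including the even orthogonal ones, come from a twisted affine algebra. The variants in [W1, Theorem 2.10 and Corollary 1.5] are the cases $X=\sigma\otimes V^{\otimes m}$ and $X=X_\nu$.

Let $\mathcal D^p$ be the category of right $\mathcal C_0$-module endofunctors of $\mathcal T^p$. Let $c_d(j)=\sum\omega^j$ be the Ramanujan sum, taken over the primitive $d$-th roots of unity $\omega$.

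**Theorem B.** *Let $\lambda$ run through representatives of the $\Gamma$-orbits of weights of even degree. Let $s=s(\lambda)$ be the order of the stabiliser of $\lambda$.*

**(a)** *The functor $\lambda\otimes-$ splits in $\mathcal D^p$ into simple objects $\lambda^{(j)}$, $j\in\mathbb Z/s$, each of dimension $\dim(\lambda)/s$. Every simple object of $\mathcal D^p$ occurs exactly once in this list.*

**(b)** *The summands can be numbered so that, for all $X_\mu,X_\nu\in\mathcal T^p$,*
$$\boxed{\ [\lambda^{(j)}(X_\nu):X_\mu]=\frac1s\sum_{d\mid s}c_d(j)\int_{n/d,\,k/d}s_{\lambda/d}\;F_d^{+1}(\mathrm{sp}_\mu)\;F_d^{(-1)^{d-1}}(\mathrm{sp}_\nu).\ }\tag{2}$$

**(c)** *The dual principal graph of $\mathcal N\subset\mathcal M_X$ is the component of the identity functor in the graph with $[\lambda^{(j)}(X):X_\mu]$ edges between $\lambda^{(j)}$ and $\mu$.*

For Wenzl's basic subfactor take $\nu=\emptyset$, so that the last factor in (2) is $1$. The integral for $d=1$ is then his restriction coefficient.

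**Corollary C.** *The principal and dual principal graphs of $\mathcal N\subset\mathcal M_\sigma$ are isomorphic as rooted graphs if and only if $\gcd(n,k)=1$ or $(n,k)=(2,2)$. In all other cases the subfactor is not self-dual.*

**Corollary D.** *Let $n\ge2$, let $k$ be even, and let $\beta=(k/2,\dots,k/2)\in Q$ have $n$ rows. The rule $\hat\mu_i=k/2-\mu_{n+1-i}$ identifies $Q$ with the dominant weights $\hat\mu$ of $SO(2n)$ satisfying $\hat\mu_1\le k/2$. Fix a representation $\lambda$ of $SU(2n)$ and a weight $\hat\mu$. For all large $k$, $[X_\beta\otimes\lambda:X_\mu]$ is the multiplicity of $\hat\mu$ in $\lambda|_{SO(2n)}$.*

Thus the irreducible subfactor $\mathcal N\subset\mathcal M_{X_\beta}$ is a finite analogue of $SO(2n)\subset SU(2n)$, in the sense that its restriction rules converge to the classical ones. Theorem B also gives its dual graph.

The splitting of fixed points is familiar from orbifold subfactors [EK]. The appearance of rank $n/d$ and level $k/d$ is suggested by the fixed point resolution proposed in [FSS] and by the fixed point factorisation of [GaW]. Neither is assumed here: the required trace formula, including its phases, is proved in Section 5.

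## 2. Preliminaries

### 2.1 Facts about $\mathcal C$

The category $\mathcal C$ is equivalent to the unitary quantum group fusion category at $q$ [F, W4]. We use the following standard facts [W2, GW].

**(C1)** The grading by $\deg$ is faithful. Let $\Lambda^r\subset V^{\otimes r}$ be the $r$-th exterior power, so that $\Lambda^{2n}\cong\mathbf1$ and $(\Lambda^r)^*\cong\Lambda^{2n-r}$. Let $\varepsilon_i$ have entry $1$ at $i$ and $-1$ at $i-1$, and put $\varepsilon_I=\sum_{i\in I}\varepsilon_i$ for $I\subset\mathbb Z/2n$. Then
$$\Lambda^r\otimes\lambda\cong\bigoplus_{|I|=r,\ \lambda+\varepsilon_I\in P}(\lambda+\varepsilon_I).$$
This sum is multiplicity free, since $\varepsilon_I$ and $|I|$ determine $I$. In particular, $V\otimes\lambda$ has one summand for each nonzero label of $\lambda$. The invertible objects are exactly the powers of $J$.

**(C2)** The algebra $\operatorname{End}(V^{\otimes m})$ is generated by unitary Hecke generators $T_i$ with $(T_i-q)(T_i+q^{-1})=0$. The $(-q^{-1})$-eigenobject of $T_1$ is $\Lambda^2$. The right partial trace of $T_1^{\pm1}$ is $q^{\pm2n}$, and $\dim V=\delta$.

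**(C3)** The space $\operatorname{Hom}(\kappa,V^{\otimes r}\otimes\lambda)$ has an orthonormal basis indexed by the paths of length $r$ from $\lambda$ to $\kappa$ in $P$, with steps $\varepsilon_i$. Suppose two distinct paths differ by interchanging two consecutive steps. The projection onto $\Lambda^2$ in those two places preserves their span. On that span it has rank one and nonzero diagonal entries, namely $[a\pm1]/([2][a])$ for some $2\le a\le\ell-2$.

### 2.2 The finite Weyl integral

Let $\rho=(n,\dots,1)$. Let $W$ be the group generated by the signed permutations of $\mathbb Z^n$ and the translations by $\ell\tau$, where $\tau\in\mathbb Z^n$ has even coordinate sum. The points $\mu+\rho$, $\mu\in Q$, are the lattice points in the open fundamental alcove of $W$.

The subgroup $\{t:t^\ell=\pm1\}$ of the maximal torus has order $2\ell^n$, and its annihilator is the translation lattice of $W$. Weyl's character formula and orthogonality of the characters of this subgroup give
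$$\int_{n,k}f\,\mathrm{sp}_\mu\,\mathrm{sp}_\nu=\sum_{w\in W}\operatorname{sgn}(w)\,m_f\big(w(\mu+\rho)-(\nu+\rho)\big),\tag{3}$$
where $m_f(\alpha)$ is the coefficient of the weight $\alpha$ in $f$.

On $\Omega$, the character $\mathrm{sp}_\mu$ vanishes if $\mu+\rho$ lies on a wall. Otherwise it equals $\operatorname{sgn}(w)\mathrm{sp}_{\mu'}$, where $\mu+\rho=w(\mu'+\rho)$ and $\mu'\in Q$. Hence $R_n|_\Omega$ has the orthonormal $\mathbb Z$-basis $\{\mathrm{sp}_\mu\}_{\mu\in Q}$.

The classes in $\Omega$ are among those in the Verlinde formula for $SU(2n)_k$. So $\lambda\mapsto s_\lambda|_\Omega$ is a ring homomorphism on the Grothendieck ring $K(\mathcal C)$.

**Lemma 1.** *For $\lambda\in P$, the integral $\int_{n,k}s_\lambda$ is $1$ if $\lambda$ is spherical and $0$ otherwise.*

*Proof.* Suppose that $\mu\ne\emptyset$ and $\int_{n,k}\mathrm{sp}_\mu\ne0$. Then $\mu+\rho=u\rho+\ell\tau$, where $u$ is a signed permutation and $\tau\neq0$ has even sum. Either some $|\tau_i|\ge2$, or two coordinates of $\tau$ are nonzero. The entries of $\mu+\rho$ are positive and distinct, so in both cases the largest exceeds $\ell-n$. Thus $\mu_1>k$.

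All weights of $s_\lambda$ have coordinates at most $k$, so no such $\mathrm{sp}_\mu$ occurs in $s_\lambda$. The integral is therefore the classical dimension of the space of $Sp(2n)$-fixed vectors. This is $1$ if all columns of the Young diagram have even length, and $0$ otherwise [GoW, §12.3]. ∎

**Lemma 2.** *Let $t:K(\mathcal C)\to\mathbb C$ be additive and vanish on nonspherical weights. Suppose that $t(\Lambda^1x)=t(\Lambda^{2n-1}x)$ for all $x$. Then $t$ is constant on spherical weights.*

*Proof.* Any two spherical weights are connected by moves $\lambda\mapsto\lambda'=\lambda+\varepsilon_i+\varepsilon_{i+1}$ with $i$ odd and $\lambda_{i-1}>0$. Put $\kappa=\lambda+\varepsilon_i$. By (C1), the only spherical summand of $\Lambda^1\otimes\kappa$ is $\lambda'$, and the only spherical summand of $\Lambda^{2n-1}\otimes\kappa$ is $\lambda$. So $t(\lambda')=t(\lambda)$. ∎

### 2.3 Facts about $\mathcal T$

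**(T1)** The sum $\mathcal C\oplus\mathcal T$ is a $\mathbb Z/2$-crossed braided fusion category, and
$$[\lambda\otimes X_\nu:X_\mu]=[X_\nu\otimes\lambda:X_\mu]=\int_{n,k}s_\lambda\,\mathrm{sp}_\mu\,\mathrm{sp}_\nu .$$
This is the twisted Verlinde formula for $A_{2n-1}^{(2)}$ [DM, Theorems 1.2 and 1.10]. In the form (3) it is the twisted Kac–Walton formula [DL, §6.4]. So $K(\mathcal T)=R_n|_\Omega$, and $\Lambda^r$ acts from either side as $e_r$.

**(T2)** The functor $a\mapsto a\otimes-$ is a tensor equivalence from $\mathcal C$ to the category of right $\mathcal C$-module endofunctors of $\mathcal T$. This holds for any component of a faithfully graded fusion category [ENO, Proposition 4.2 and Theorem 6.1].

**(T3)** Every indecomposable semisimple module category over a unitary fusion category is the category of modules over a Q-system [CGGH, §3]. So $\mathcal T$ is a unitary right $\mathcal C$-module category. The categorical trace gives faithful positive traces $\operatorname{Tr}$ on its endomorphism algebras. They satisfy $\operatorname{Tr}(fg)=\operatorname{Tr}(gf)$ and are compatible with right partial traces. We normalise by $\operatorname{Tr}(1_\sigma)=1$.

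By (T1), $X_\mu\otimes V$ is the sum of the $X_\nu$ with $\nu\in Q$ obtained from $\mu$ by adding or removing one box. This graph on $Q$ is connected and bipartite. Since $V^{\otimes2n}\in\mathcal C_0$, each $\mathcal T^p$ is an indecomposable $\mathcal C_0$-module category.

## 3. Identification of Wenzl's subfactors

### 3.1 Bimodules

We first recall the standard description of the bimodules of a tower such as (1).

**Proposition 3.** *Let $A_X\in\mathcal C_0$ be the internal endomorphism algebra of $X\in\mathcal T^p$. Then $\mathcal N\subset\mathcal M_X$ has Q-system $A_X$. Its principal graph is the root component of the graph with multiplicities $[X\otimes\lambda:X_\mu]$, for simple $\lambda\in\mathcal C_0$. Its dual principal graph is the root component of the graph with multiplicities $[G(X):X_\mu]$, for simple $G\in\mathcal D^p$.*

*Proof.* Put $Y=V^{\otimes2n}$ and pass to the cofinal subtower of (1) with $2n\mid m$. Send $a\in\mathcal C_0$ to the $L^2$-completion of $\bigcup_j\operatorname{Hom}(Y^{\otimes j},a\otimes Y^{\otimes j})$. This is the usual tensor embedding of $\mathcal C_0$ into $\mathcal N$–$\mathcal N$ bimodules [EW]. It is fully faithful by the computation of relative commutants in [W1, Lemma 1.2].

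We have
$$\operatorname{End}(X\otimes Y^{\otimes j})=\operatorname{Hom}(Y^{\otimes j},A_X\otimes Y^{\otimes j}),$$
with product and involution induced by those of $A_X$. So $\mathcal M_X$ is the extension of $\mathcal N$ by $A_X$.

Modules and bimodules over this Q-system embed fully into $\mathcal M_X$–$\mathcal N$ and $\mathcal M_X$–$\mathcal M_X$ bimodules, compatibly with tensor products [CHJP]. The $A_X$-modules in $\mathcal C_0$ form $\mathcal T^p$, with $A_X$ corresponding to $X$. The $A_X$-bimodules form $\mathcal D^p$ [EGNO, §§7.10–7.12]. ∎

### 3.2 Wenzl's tower

The algebra $Br_m(N)$ is generated by an element $\mathsf e$ and Hecke generators $g_1,\dots,g_{m-1}$ with $(g_i-q^2)(g_i+1)=0$. Put $w=g_2g_3g_1^{-1}g_2^{-1}$. The remaining relations are
$$\mathsf e^2=[N]\mathsf e,\quad \mathsf eg_1=g_1\mathsf e=q^2\mathsf e,\quad \mathsf eg_2^{\pm1}\mathsf e=q^{\pm(N+1)}\mathsf e,\quad \mathsf eg_i=g_i\mathsf e\ \ (i>2),\tag{4}$$
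$$w\,\mathsf ew\mathsf e=\mathsf ew\mathsf e=\mathsf ew\mathsf e\,w.\tag{5}$$
The involution is $\mathsf e^*=\mathsf e$, $g_i^*=g_i^{-1}$. The normalised Markov trace is defined by
$$\operatorname{tr}(\mathsf e)=\frac1{[N]},\qquad\operatorname{tr}(bg_m)=\frac{q^{N+1}}{[N]}\operatorname{tr}(b)\quad(b\in Br_m).\tag{6}$$

These rules determine the trace. Indeed, let $H_m$ be the Hecke subalgebra, and put $\mathsf e_{(0)}=1$ and $\mathsf e_{(j+1)}=\mathsf e\,g_2\cdots g_{2j+1}\,g_1^{-1}\cdots g_{2j}^{-1}\,\mathsf e_{(j)}$. By [W3, §3]:

* $Br_m=\sum_jH_m\mathsf e_{(j)}H_m$, and $\mathsf e_{(j)}^2=[N]^j\mathsf e_{(j)}$;
* $\mathsf e_{(j)}H_m\mathsf e_{(j)}\subset\langle g_{2j+1},\dots,g_{m-1}\rangle\,\mathsf e_{(j)}$, modulo terms with larger $j$.

So cyclicity and (6) reduce every value of the trace to the values $\operatorname{tr}(\mathsf e_{(j)})$. For $j\ge2$ the word $\mathsf e_{(j)}$ contains its highest generator $g_{2j-1}$ exactly once, and induction on $m$ applies.

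Wenzl's tower consists of the quotients $\overline{Br}_m(N)$ by the null ideals of the trace, together with their Hecke subalgebras. By [W1, Definition 2.3 and Theorem 2.4], after transposing diagrams, its Bratteli diagram for both $N=-2n$ and $N=k$ is given by the paths from $\emptyset$ in $Q$. Therefore
$$\dim\overline{Br}_m(N)=\dim\operatorname{End}(\sigma\otimes V^{\otimes m}).\tag{7}$$

### 3.3 Proof of Theorem A

Wenzl remarks in [W3, §2] that (5) is forced by the commuting square condition. We derive all the relations from the fusion rules.

By (T1), $\sigma\otimes V$ is simple, and
$$\sigma\otimes V^{\otimes2}=\sigma\oplus X_{(1,1)}\oplus X_{(2)},$$
where labels outside $Q$ are omitted. The operator $T_1$ acts by $-q^{-1}$ on the first two summands and by $q$ on the third.

Choose $u:\sigma\to\sigma\otimes V^{\otimes2}$ with $u^*u=\delta$, and put $E=uu^*$. Then
$$E^2=\delta E,\qquad ET_1=T_1E=-q^{-1}E,\qquad\operatorname{Tr}(E)=\delta,$$
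and $E$ commutes with $T_i$ for $i>2$. Since $\sigma\otimes V$ is simple, $ET_2^{\pm1}E$ is a multiple of $E$. Taking traces and using (C2) gives
$$ET_2^{\pm1}E=q^{\pm2n}E.$$

Set $g_i=-qT_i^{-1}$. Set $\mathsf e=-E$ if $N=-2n$, and $\mathsf e=E$ if $N=k$. Since $q^k=-q^{-2n}$ and $[k]=\delta$, the relations (4) hold in both cases. The normalised trace $\delta^{-m}\operatorname{Tr}$ satisfies (6).

It remains to prove (5), where now $w=T_2^{-1}T_3^{-1}T_1T_2$. Put $U=u\otimes1_{V\otimes V}$.

By Lemma 1, the Hecke module $\operatorname{Hom}(\sigma,\sigma\otimes V^{\otimes4})$ contains only the shapes $(1^4)$ and $(2,2)$. In both of these $T_1=T_3$. Hence
$$wUu=Uu.\tag{8}$$

Consider $y=U^*wU\in\operatorname{End}(\sigma\otimes V^{\otimes2})$. By (8), $u^*yu=\delta^2=u^*Eu$. So $y-E$ vanishes on the summand $\sigma$.

Write $\operatorname{Tr}_m$ for the trace on $\sigma\otimes V^{\otimes m}$. The braid relations and (C2) give
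$$\begin{aligned}
\operatorname{Tr}_2(y)&=\operatorname{Tr}_4(Ew)=q^{-2n}\operatorname{Tr}_3(ET_2^{-1}T_1T_2)=q^{-2n}\operatorname{Tr}_3(ET_1T_2T_1^{-1})=\delta,\\
\operatorname{Tr}_2(yT_1)&=\operatorname{Tr}_4(EwT_3)=\operatorname{Tr}_4(ET_2^{-1}T_1T_2T_3T_2^{-1})=q^{2n}\operatorname{Tr}_3(ET_2^{-1}T_1)=-q^{-1}\delta.
\end{aligned}$$
Thus $\operatorname{Tr}_2(y-E)=\operatorname{Tr}_2((y-E)T_1)=0$. The eigenvalues of $T_1$ on $X_{(1,1)}$ and $X_{(2)}$ are distinct, so $y=E$.

It follows that $EwE=UyU^*=(Uu)(Uu)^*$. Relation (5) now follows from (8) and the unitarity of $w$.

We have obtained compatible trace-preserving $*$-homomorphisms $Br_m(N)\to\operatorname{End}(\sigma\otimes V^{\otimes m})$. The target trace is faithful and positive, so their kernels are the null ideals. They are surjective by (7). The statement about the Q-system follows from Proposition 3 and Lemma 1. ∎

## 4. The simple objects of the dual category

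Let $Z$ be the group of $2n$-th roots of unity. For $z\in Z$ and $a,b\in\mathcal C$, let $\mathcal H_z(a,b)$ be the space of natural transformations $\varphi_X:a\otimes X\to b\otimes X$, $X\in\mathcal T$, such that
$$\varphi_{X\otimes c}=z^{\deg c}\,\varphi_X\otimes1_c\qquad\text{for homogeneous }c\in\mathcal C.\tag{9}$$
Composition multiplies the parameters $z$, and $\varphi\mapsto1_c\otimes\varphi$ preserves them. By (T2), $\mathcal H_1(a,b)=\operatorname{Hom}_{\mathcal C}(a,b)$. The parity operator $\pi$, equal to $(-1)^p$ on $\mathcal T^p$, lies in $\mathcal H_{-1}(\mathbf1,\mathbf1)$.

**Lemma 4.** *There is a surjective homomorphism $\gamma:Z\to\Gamma$ with kernel $\{\pm1\}$ such that $\mathcal H_z(a,b)\cong\operatorname{Hom}(a\otimes\gamma(z),b)$. For simple $a$ and $b$, every nonzero element of $\mathcal H_z(a,b)$ is invertible.*

*Proof.* Twist the module constraint of the identity functor of $\mathcal T$ by $z^{\deg}$. This gives invertible right $\mathcal C$-module functors, multiplicative in $z$. By (T2) we obtain a homomorphism $\gamma:Z\to\langle J\rangle$ and invertible elements $\theta_z\in\mathcal H_z(\mathbf1,\gamma(z))$. The required isomorphism sends $f\in\operatorname{Hom}(a\otimes\gamma(z),b)$ to $f\circ(1_a\otimes\theta_z)$. This also proves the last assertion.

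An element of $\mathcal H_z(\mathbf1,\mathbf1)$ is a family of scalars $(x_\mu)$ with $x_\nu=zx_\mu$ whenever $X_\nu\subset X_\mu\otimes V$. This adjacency relation is symmetric, so a nonzero element forces $z^2=1$. Conversely, $\pi$ shows that $\gamma(-1)=\mathbf 1$. The image of $\gamma$ therefore has order $n$ and equals $\Gamma$. ∎

**Lemma 5.** *Let $a,b$ have even degree, and let $Z'$ be a set of representatives of $Z/\{\pm1\}$. Restriction to $\mathcal T^p$ gives an isomorphism*
$$\bigoplus_{z\in Z'}\mathcal H_z(a,b)\ \cong\ \operatorname{Hom}_{\mathcal D^p}(a\otimes-,\,b\otimes-).$$

*Proof.* Let $\mathcal H$ be the space of $\mathcal C_0$-module transformations from $a\otimes-$ to $b\otimes-$ on all of $\mathcal T$. For $\varphi\in\mathcal H$, let $(S\varphi)_X$ be $\delta^{-1}$ times the right partial trace of $\varphi_{X\otimes V}$.

If $\deg c=1$, then $V^*\otimes c\in\mathcal C_0$, so $\varphi_{X\otimes V\otimes V^*\otimes c}=\varphi_{X\otimes V}\otimes1$. Naturality with respect to $\mathbf1\to V\otimes V^*$ gives
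$$\varphi_{X\otimes c}=(S\varphi)_X\otimes1_c.$$
Applying this with $c=V$ and $c=c_0\otimes V$, where $c_0\in\mathcal C_0$, shows that $S\varphi\in\mathcal H$. Iterating gives $\varphi_{X\otimes V^{\otimes m}}=(S^m\varphi)_X\otimes1$. Hence $S^{2n}=1$.

Every simple object of $\mathcal C$ occurs in a power of $V$, so the $z$-eigenspace of $S$ is $\mathcal H_z(a,b)$. Thus $\mathcal H=\bigoplus_{z\in Z}\mathcal H_z(a,b)$.

Composition with $\pi$ is an involution that interchanges $\mathcal H_z$ and $\mathcal H_{-z}$. Its $(-1)^p$-eigenspace consists of the transformations supported on $\mathcal T^p$. The lemma follows. ∎

**Proof of Theorem B(a).** By Lemmas 4 and 5, weights in the same $\Gamma$-orbit give isomorphic functors. Weights in different orbits give functors with no common summand.

Let $\lambda$ have stabiliser of order $s$. Choose a primitive $2s$-th root of unity $z$ and a nonzero $\varphi\in\mathcal H_z(\lambda,\lambda)$. The endomorphism algebra of $\lambda\otimes-$ in $\mathcal D^p$ has basis $1,\varphi,\dots,\varphi^{s-1}$. Moreover $\varphi^s$ is a nonzero multiple of $\pi$, hence a scalar on $\mathcal T^p$. So this algebra is $\mathbb C^s$, and the functor splits into $s$ inequivalent simple objects.

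The dual category $\mathcal D^p$ has the same global dimension as $\mathcal C_0$ [EGNO]. The orbit of $\lambda$ has $n/s$ elements, so Cauchy–Schwarz gives
$$\dim\mathcal C_0\ \ge\ \sum_{\text{orbits}}\sum_j\dim(\lambda^{(j)})^2\ \ge\ \sum_{\text{orbits}}\frac{\dim(\lambda)^2}{s(\lambda)}\ =\ \frac1n\sum_{\deg\lambda\text{ even}}\dim(\lambda)^2\ =\ \dim\mathcal C_0 .$$
Both inequalities are therefore equalities. The list is complete, and $\dim\lambda^{(j)}=\dim(\lambda)/s$. ∎

## 5. The trace formula

To divide the edges at $\lambda$ among the $\lambda^{(j)}$, we need the trace of $\varphi\in\mathcal H_z(\lambda,\lambda)$ on $\operatorname{Hom}(X_\mu,\lambda\otimes X_\nu)$. We will normalise these operators for all fixed weights $\lambda$ simultaneously. This requires the nonvanishing of certain $6j$-symbols.

**Lemma 6.** *Let $I,I'\subset\mathbb Z/2n$ be disjoint, of sizes $r$ and $r'$. Suppose that $\lambda$, $\kappa=\lambda+\varepsilon_I$ and $\kappa'=\kappa+\varepsilon_{I'}$ lie in $P$. Let $f:\kappa\to\Lambda^r\otimes\lambda$ and $f':\kappa'\to\Lambda^{r'}\otimes\kappa$ be nonzero. Then the following composite, ending with antisymmetrisation, is nonzero:*
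$$\kappa'\xrightarrow{\ f'\ }\Lambda^{r'}\otimes\kappa\xrightarrow{1\otimes f}\Lambda^{r'}\otimes\Lambda^r\otimes\lambda\longrightarrow\Lambda^{r+r'}\otimes\lambda .$$

*Proof.* Let $v$ span the line $\operatorname{Hom}(\kappa',\Lambda^{r+r'}\otimes\lambda)$, and expand $v$ in the path basis of (C3).

The paths are the orderings of $I\sqcup I'$ in which $i-1$ precedes $i$ whenever $\lambda_{i-1}=0$. These are the linear extensions of a partial order, so they are connected by interchanges of consecutive steps.

The vector $v$ is fixed by the projection onto $\Lambda^2$ in any two consecutive places. By (C3), its coefficients at two paths related by an interchange are both zero or both nonzero. Hence all its coefficients are nonzero.

In particular, the orthogonal projection of $v$ onto the paths that reach $\kappa$ after $r$ steps is nonzero. This projected vector is antisymmetric in the first $r$ steps and in the last $r'$ steps. It is therefore a multiple of $(1\otimes f)f'$. So $(1\otimes f)f'$ is not orthogonal to $v$. ∎

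**Proposition 7.** *Let $z\in Z$, let $d$ be the order of $z^2$, and put $\eta=z^d=\pm1$. Assume $d\mid k$, and let $P^d\subset P$ be the set of weights with period $2n/d$. There is a unique family of nonzero elements $\varphi_z^\lambda\in\mathcal H_z(\lambda,\lambda)$, $\lambda\in P^d$, such that:*

1. *$(1_{\Lambda^r}\otimes\varphi_z^\lambda)f=f\varphi_z^\kappa$ for all $r$, all $\lambda,\kappa\in P^d$ and all $f:\kappa\to\Lambda^r\otimes\lambda$;*
2. *for spherical $\lambda\in P^d$, the operator $\varphi_z^\lambda$ acts as $1$ on the line $\operatorname{Hom}(\sigma,\lambda\otimes\sigma)$.*

*This family satisfies*
$$\operatorname{trace}\big(\varphi_z^\lambda\mid\operatorname{Hom}(X_\mu,\lambda\otimes X_\nu)\big)=\int_{n/d,\,k/d}s_{\lambda/d}\,F_d^{+1}(\mathrm{sp}_\mu)\,F_d^\eta(\mathrm{sp}_\nu).\tag{10}$$
*Moreover $(\varphi_z^\lambda)^i=\varphi_{z^i}^\lambda$ for all $i$, and $\varphi_{-1}^\lambda=1_\lambda\otimes\pi$.*

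*Proof.* The element $\gamma(z)$ has order $d$. By Lemma 4, $\mathcal H_z(\lambda,\lambda)$ is a line for $\lambda\in P^d$ and is zero for all other $\lambda\in P$. Choose a nonzero $\varphi^\lambda$ in each of these lines.

**Step 1: condition 1.** Let $\lambda\in P^d$ and $\kappa=\lambda+\varepsilon_I\in P$, with $|I|=r$. Then $\kappa\in P^d$ exactly when $I$ is the preimage of a subset $\bar I\subset\mathbb Z/(2n/d)$. In that case $r=d|\bar I|$ and $\kappa/d=\lambda/d+\varepsilon_{\bar I}$. Consequently:

> $(*)$ The summands of $\Lambda^r\otimes\lambda$ lying in $P^d$ correspond to the summands of $\Lambda^{r/d}\otimes(\lambda/d)$ in $SU(2n/d)_{k/d}$. There are none if $d\nmid r$.

For such a summand $f:\kappa\to\Lambda^r\otimes\lambda$, the space $\mathcal H_z(\kappa,\Lambda^r\otimes\lambda)$ is a line. So
$$(1\otimes\varphi^\lambda)f=\alpha(\lambda,\kappa)\,f\varphi^\kappa$$
for some $\alpha(\lambda,\kappa)\in\mathbb C^\times$. When $r=0$ or $r=2n$ we have $\alpha(\lambda,\lambda)=1$.

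Suppose the three weights in Lemma 6 lie in $P^d$. Moving $\varphi^\lambda$ through the nonzero composite gives
$$\alpha(\lambda,\kappa')=\alpha(\lambda,\kappa)\,\alpha(\kappa,\kappa').\tag{11}$$
Taking $I'$ to be the complement of $I$ gives $\alpha(\kappa,\lambda)=\alpha(\lambda,\kappa)^{-1}$.

Now $P^d\cong P(n/d,k/d)$ is the vertex set of the standard triangulation of a dilated type $A$ alcove by alcoves. The edges of this triangulation are the pairs $\{x,\ x+\varepsilon_{\bar I}\}$. Its triangles are the triples $\{x,\ x+\varepsilon_{\bar I},\ x+\varepsilon_{\bar I\sqcup\bar I'}\}$.

By (11), $\alpha$ is a simplicial $1$-cocycle. The underlying space is a simplex, so $\alpha$ is a coboundary. After rescaling the $\varphi^\lambda$ we have $\alpha=1$, which is condition 1. By connectedness, only a common scalar remains free.

**Step 2: two recursions.** Let $\bar K$ be the Grothendieck ring of $SU(2n/d)_{k/d}$. The trace of $\varphi^\lambda$ on $\operatorname{Hom}(X,\lambda\otimes X')$ is additive in $X$ and in $X'$. Using the surjection $R_n\to K(\mathcal T)$ and the basis $\{\lambda/d\}$ of $\bar K$, we obtain a trilinear form
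$$t:\bar K\times R_n\times R_n\to\mathbb C,\qquad t(\lambda/d;\mathrm{sp}_\mu,\mathrm{sp}_\nu)=\operatorname{trace}\big(\varphi^\lambda\mid\operatorname{Hom}(X_\mu,\lambda\otimes X_\nu)\big).$$

Frobenius reciprocity gives
$$\operatorname{Hom}((\Lambda^r)^*\otimes X,\lambda\otimes X')\cong\operatorname{Hom}(X,\Lambda^r\otimes\lambda\otimes X')=\bigoplus_{\kappa\subset\Lambda^r\otimes\lambda}\operatorname{Hom}(X,\kappa\otimes X'),$$
and carries $\varphi^\lambda$ to $1\otimes\varphi^\lambda$. The diagonal block of $1\otimes\varphi^\lambda$ at $\kappa$ lies in $\mathcal H_z(\kappa,\kappa)$. It is zero if $\kappa\notin P^d$, and equals $\varphi^\kappa$ otherwise by Step 1.

Since $(\Lambda^r)^*$ acts on $K(\mathcal T)$ as $e_r$, statement $(*)$ gives, for $0\le r\le2n$,
$$t(x;e_rh,h')=\begin{cases}t(\Lambda^{r/d}x;h,h')&\text{if }d\mid r,\\0&\text{otherwise.}\end{cases}\tag{12}$$
Frobenius reciprocity on the right, together with (9), gives
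$$t(x;h,e_rh')=z^r\,t(x;e_rh,h').\tag{13}$$

**Step 3: the initial value.** The period $2n/d$ is even, so $\lambda$ is spherical if and only if $\lambda/d$ is. By Lemma 1 and the invertibility of $\varphi^\lambda$, the functional $t(\,\cdot\,;1,1)$ is zero on nonspherical weights and nonzero on spherical ones.

Since $e_d=e_{2n-d}$ in $R_n$, equation (12) gives
$$t(\Lambda^1x;1,1)=t(\Lambda^{2n/d-1}x;1,1).$$
By Lemma 2 for $(n/d,k/d)$, the functional is constant on spherical weights. Exactly one choice of the common scalar makes this constant $1$. This proves existence and uniqueness.

Lemma 1 for $(n/d,k/d)$ now gives $t(x;1,1)=\int_{n/d,k/d}s_x$. Apply (13) and (12) to monomials in the $e_r$, using $z^r=\eta^{r/d}$ when $d\mid r$. We obtain
$$t(x;h,h')=\int_{n/d,\,k/d}s_x\,F_d^{+1}(h)\,F_d^\eta(h'),$$
which is (10).

**Step 4: powers.** For $\lambda\in P^d$, the elements $(\varphi_z^\lambda)^i$ and $\varphi_{z^i}^\lambda$ span the same line $\mathcal H_{z^i}(\lambda,\lambda)$. Both families satisfy conditions 1 and 2 on $P^d$. Their ratio is constant by condition 1 and connectedness. It equals $1$ by condition 2, since $P^d$ contains a spherical weight.

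Finally, the family $1_\lambda\otimes\pi$ satisfies both conditions for $z=-1$. ∎

**Proof of Theorem B(b) and (c).** Let $\lambda$ have stabiliser of order $s$, and let $z$ be a primitive $2s$-th root of unity. Let $\xi$ be the $2$-primary part of $z$, so that $\xi^s=-1$. Put $\psi=\xi^p\varphi_z^\lambda$ on $\mathcal T^p$.

By Proposition 7, $\psi^s=1$. By Section 4, $\psi$ generates the endomorphism algebra of $\lambda\otimes-$. Let $\lambda^{(j)}$ be the summand on which $\psi=\zeta^j$, where $\zeta=z^2$. Then
$$[\lambda^{(j)}(X_\nu):X_\mu]=\frac1s\sum_{i=0}^{s-1}\zeta^{-ij}\operatorname{trace}\big(\psi^i\mid\operatorname{Hom}(X_\mu,\lambda\otimes X_\nu)\big).\tag{14}$$
Let $d$ be the order of $\zeta^i$, and put $\eta=z^{id}$. By Proposition 7, the trace in (14) is
$$\xi^{ip}\int_{n/d,\,k/d}s_{\lambda/d}\,F_d^{+1}(\mathrm{sp}_\mu)\,F_d^\eta(\mathrm{sp}_\nu).$$

The character $\mathrm{sp}_\nu$ is a combination of monomials $e_{r_1}\cdots e_{r_m}$ with $\sum r_a\equiv p\pmod2$. There are two cases.

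* If $d$ is odd, then $\xi^i=\eta$ and $F_d^\eta(\mathrm{sp}_\nu)=\eta^pF_d^{+1}(\mathrm{sp}_\nu)$. The two signs cancel.
* If $d$ is even, then $\eta=-1$. For $p=0$ the prefactor is $1$. For $p=1$ every monomial contains an $e_r$ with $r$ odd, so $F_d^{-1}(\mathrm{sp}_\nu)=0$.

In both cases the trace is the integral in (2), which depends on $i$ only through $d$. Grouping the terms of (14) by $d$ proves (2). Part (c) follows from Proposition 3. ∎

## 6. Proofs of the corollaries

**Proof of Corollary C.** The object $J^2$ has degree $2k$. If $\gcd(n,k)=1$, then $\Gamma$ acts freely, and each orbit of even degree contains exactly one weight of degree zero. The two graphs then agree by Theorem B. If $(n,k)=(2,2)$, the Q-system is $\mathbf1\oplus J^2$, and both graphs are $A_3$.

Now assume $\gcd(n,k)>1$ and $(n,k)\ne(2,2)$. By Perron–Frobenius, each rooted graph determines the dimensions of its even vertices. We count the neighbours of $\sigma$ of dimension one.

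In the principal graph these are the elements of $\Gamma$ of degree zero. There are $\gcd(n,k)>1$ of them.

In the dual graph, a neighbour of $\sigma$ is some $\lambda^{(j)}$ with $\lambda$ spherical. If $s(\lambda)=1$ and $\dim\lambda=1$, then $\lambda\in\Gamma$ and this vertex is the root. It therefore suffices to prove that $\dim\lambda>s$ whenever $s=s(\lambda)>1$.

Write $V^*\otimes V=\mathbf1\oplus\mathrm{ad}$, where $\mathrm{ad}=(k-2,1,0,\dots,0,1)$. This object is not invertible. Its stabiliser in $\Gamma$ is trivial, because $n,k\ge2$ and $(n,k)\ne(2,2)$.

The weight $\lambda$ has at least $s$ nonzero labels. By (C1), $\mathrm{ad}$ occurs in $\lambda\otimes\lambda^*$ with multiplicity $\dim\operatorname{End}(V\otimes\lambda)-1\ge s-1$. Translating $\mathbf1$ and $\mathrm{ad}$ by the stabiliser of $\lambda$ gives
$$\dim(\lambda)^2\ge s+s(s-1)\dim(\mathrm{ad})>s^2.$$
So the root is the only neighbour of $\sigma$ of dimension one in the dual graph. ∎

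**Proof of Corollary D.** The inequalities defining $Q$ become
$$k/2\ge\hat\mu_1\ge\dots\ge\hat\mu_n,\qquad\hat\mu_{n-1}+\hat\mu_n\ge0.$$
This proves the first assertion.

Put $x_0=(\ell/2,\dots,\ell/2)$ and $\rho_D=(n-1,\dots,0)$. The map $x\mapsto(\ell/2-x_n,\dots,\ell/2-x_1)$ sends $\mu+\rho$ to $\hat\mu+\rho_D$, and $\beta+\rho$ to $\rho_D$. It conjugates the stabiliser of $x_0$ in $W$ to the Weyl group $W(D_n)$.

Every other element of $W$ moves $x_0$ by at least $\ell$. For fixed $\lambda$ and $\hat\mu$ and large $k$, such elements contribute nothing to (3). The weight multiplicities of $s_\lambda$ are invariant under signed permutations, so (T1) gives
$$[X_\beta\otimes\lambda:X_\mu]=\sum_{w\in W(D_n)}\operatorname{sgn}(w)\,m_{s_\lambda}\big(w(\hat\mu+\rho_D)-\rho_D\big).$$
The maximal tori of $Sp(2n)$ and $SO(2n)$ are conjugate in $SU(2n)$. By Weyl's character formula, the right side is the multiplicity of $\hat\mu$ in $\lambda|_{SO(2n)}$. ∎

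## 7. Two examples

Write $\omega_i$ for the fundamental weights.

**The case $(n,k)=(3,3)$.** This is Wenzl's example $N=3$, $\ell=9$ [W1, Figure 1]. Its principal graph has ten even vertices and a double edge. The odd vertices are $\emptyset$, $(1,1)$, $(2)$ and $(2,1,1)$.

The only $\Gamma$-fixed weight of even degree is $\lambda=\omega_2+\omega_4$, and $\lambda/3$ is the trivial weight of $SU(2)_1$. On the four odd vertices, the integrals in (2) are $(1,2,0,1)$ for $d=1$ and $(1,-1,0,1)$ for $d=3$. The dual principal graph has twelve even vertices and no multiple edges:

| even vertices | neighbours of each |
|---|---|
| $0$ (the root) | $\emptyset$ |
| $\omega_2,\ \omega_4$ | $\emptyset,\ (1,1)$ |
| $2\omega_1,\ 2\omega_5$ | $(2)$ |
| $\omega_1+\omega_5$ | $(1,1),\ (2)$ |
| $2\omega_3$ | $(2),\ (2,1,1)$ |
| $\omega_1+\omega_3,\ \omega_3+\omega_5$ | $(1,1),\ (2),\ (2,1,1)$ |
| $\lambda^{(0)}$ | $\emptyset,\ (2,1,1)$ |
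| $\lambda^{(1)},\ \lambda^{(2)}$ | $(1,1)$ |

**The case $(n,k)=(2,2)$.** This example illustrates the sign in the last factor of (2). The category $\mathcal T^0$ has the simple objects $\emptyset,(1,1),(2)$. For $\lambda=\omega_1+\omega_3$, the integrals for $d=1$ and $d=2$ form the matrices
$$\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix}.$$
Their half-sum and half-difference are the two $3$-cycles. The other four simple objects of $\mathcal D^0$ act as the identity and the three transpositions. So $\mathcal D^0$ has the fusion rules of the group $S_3$.
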